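\documentclass[aps,prl,reprint,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title{A Finite-Temperature Disorder-Free Localization Transition in $2{+}1$D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice gauge theory prepared in a Gibbs ensemble over its gauge sectors can localize without any disorder. This effect was found numerically in short chains, where it sets in through a crossover, and it was left open whether temperature can drive a true transition in two spatial dimensions. Here, we prove that it can. We consider an interacting, translation-invariant $\mathbb{Z}_2$ lattice gauge theory with rotor matter, a dynamical gauge field, and the enriched local symmetry of the local pseudogenerators. On an $L{\times}L$ torus at high temperature, a weak domain-wall imbalance keeps all but a fraction $O(1/L)$ of its value forever. At low but nonzero temperature, charge crosses the wall ballistically, and the fraction of the imbalance that is lost stays finite as $L{\to}\infty$. In one spatial dimension, the same theory is localized at every nonzero temperature. Both phases are established for the exact unitary dynamics, with no assumption of ergodicity.
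\end{abstract}

\maketitle

Local conservation laws can arrest transport in a perfectly clean system. In a lattice gauge theory (LGT), each pattern of background charges labels a closed sector, and a state spread over many sectors evolves as if it were averaged over a random environment \cite{Smith2017,Brenes2018}. This disorder-free localization (DFL) has been traced in several models to kinetic constraints and fragmentation \cite{Sala2023,Jeyaretnam2024}, simulated in $2{+}1$D with dynamical matter \cite{Osborne2023}, and observed on a quantum processor \cite{Gyawali2024}.

Halimeh, Hauke, Knolle, and Grusdt showed that a thermal mixture of sectors suffices \cite{Halimeh2022}. In chains of up to twelve sites, they found an imbalance plateau that rises smoothly with the temperature $T$, and they asked whether this temperature-induced DFL ($T$-DFL) has a genuine transition in $2{+}1$D. The closest results in two dimensions are tuned by the choice of a pure initial state. Smith \textit{et al.}\ related the strong-coupling limit of a free-fermion $\mathbb{Z}_2$ LGT to site percolation \cite{Smith2018}, and a percolation transition was located numerically in the interacting $\mathrm{U}(1)$ quantum link model \cite{Karpov2021,Chakraborty2022}. Percolation, however, controls only the localized side, since an infinite cluster need not conduct. In the interacting case, the other side has been inferred from numerics, such as level statistics on clusters of up to twenty plaquettes \cite{Chakraborty2022}. We know of no proof of a delocalized phase in these models.

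In this work, we answer the question of Ref.~\cite{Halimeh2022} by proving the existence of both phases in the thermodynamic limit of an interacting $\mathbb{Z}_2$ LGT. When the system is hot, thermal violations of Gauss's law cut it into finite clusters. When it is cold, the matter is superfluid despite these violations and the fluctuating gauge field. We show that superfluid stiffness, combined with a light cone, forces the imbalance to relax. Complete proofs are given in the Supplemental Material (SM).

\textbf{\textit{Model.---}}We work on an $L{\times}L$ torus with $L$ even. Each site $j$ hosts a rotor with integer charge $\hat n_j$ and conjugate phase $\hat\theta_j$, as in a Josephson array or a Bose gas at large integer filling. Each link $e{=}(j,l)$ hosts a qubit. The LGT is
\begin{align}\nonumber
\hat H_0={}&U\sum_j\hat n_j^2-J\sum_{e=(j,l)}\hat\tau^z_e\cos(\hat\theta_j-\hat\theta_l)\\
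&-h\sum_e\hat\tau^x_e-K\sum_\square\prod_{e\in\square}\hat\tau^z_e,
\end{align}
with $U,J{>}0$ and $h,K{\geq}0$. Its generators are $\hat G_j{=}(-1)^{\hat n_j}\prod_{e\ni j}\hat\tau^x_e$. We take $G_j{=}{+}1$ as the target sector, and write $\hat q_j{=}(1{-}\hat G_j)/2$ for the indicator of a violation and $\hat r_j{=}1{-}\hat q_j$. The $1{+}1$D version is defined on a ring of $L$ sites, without the plaquette term.

We define the local pseudogenerator (LPG) as
\begin{align}
\hat W_j=\hat G_j+2(1-\hat G_j)\hat n_j.
\end{align}
For $n_j{\in}\{0,1\}$ it equals $\prod_{e\ni j}\hat\tau^x_e{+}2\hat n_j$, the LPG of Refs.~\cite{HalimehLPG,HalimehEnh}. A strong term linear in the LPGs confines the dynamics to their joint eigenspaces \cite{HalimehEnh}, and was used in Ref.~\cite{Halimeh2022} to enhance $T$-DFL. We take the resulting Zeno Hamiltonian as our quench Hamiltonian,
\begin{align}\label{eq:H}
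\hat H=\sum_\mathbf{w}\hat{\mathcal P}_\mathbf{w}\hat H_0\hat{\mathcal P}_\mathbf{w},
\end{align}
where $\hat{\mathcal P}_\mathbf{w}$ projects onto $W_j{=}w_j$ for all $j$. Since $W_j{=}1$ if $q_j{=}0$ and $W_j{=}4n_j{-}1$ otherwise, the projection simply replaces $J$ by $J\hat r_j\hat r_l$. Thus $\hat H$ is local, translation invariant, and gauge invariant.

\textbf{\textit{Thermal ensemble and quench dynamics.---}}The initial state is $\hat\rho_0{\propto}e^{-\beta\hat H_\mathrm{prep}}$, where $\beta{=}1/T$ and
\begin{align}\nonumber
\hat H_\mathrm{prep}&=\hat H+\sum_j\Big[V_0(\hat G_j-1)^2-\frac U2(\hat W_j-1)\Big]-\lambda\hat A,\\\label{eq:prep}
\hat A&=\sum_j\alpha_j\hat m_j,\qquad\hat m_j=\hat n_j-\hat q_j.
\end{align}
Here $V_0{\geq}0$, and $\alpha_j{=}{+}1$ on the left half of the system and ${-}1$ on the right half. The LPG term turns the charging energy into $U\hat m_j^2$, so that $\hat m_j$ is the charge measured from its local neutral point. As $\hat q_j$ is conserved, $\hat m_j$ and $\hat n_j$ change by the same amount. The ensemble has no coherences between gauge sectors. Unlike the preparation Hamiltonian of Ref.~\cite{Halimeh2022}, Eq.~\eqref{eq:prep} includes the kinetic terms, so $T$ is the temperature of the evolving system itself.

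We evolve $\hat\rho_0$ with $\hat H$ and study the time-averaged imbalance and its normalized value at weak bias,
\begin{align}
\mathcal I(t)=\int_0^t\frac{ds}{L^2t}\Tr\big\{\hat\rho(s)\hat A\big\},\quad
\mathcal N(t)=\lim_{\lambda\to0}\frac{\mathcal I(t)}{\mathcal I(0)}.
\end{align}
The $T{\to}\infty$ curves of Ref.~\cite{Halimeh2022} are weak-bias limits of the same kind.

\begin{theorem}
(a) In $2{+}1$D with $T{\geq}18(V_0{+}J)$, and in $1{+}1$D with any $T{>}0$, there is a constant $C_T$, independent of $L$ and $t$, such that
\begin{align}\label{eq:loc}
0\leq1-\mathcal N(t)\leq\frac{C_T}{L}\quad\text{for all }t>0.
\end{align}
(b) There are absolute constants $C_0,c_0{>}0$ such that, in $2{+}1$D with $J{\geq}C_0\max\{U,h,T\}$, $T{>}0$, and any $K,V_0{\geq}0$,
\begin{align}\label{eq:deloc}
1-\mathcal N(t)\geq\frac{c_0\,UJ}{(J+K)^2}\min\Big\{1,\frac{(J+K)t}{L}\Big\}
\end{align}
for all even $L{\geq}C_0$ and all $t{\geq}1/J$.

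(c) In both dimensions and at every $T{>}0$, the plateau $\mathcal N(\infty)$ is bounded away from zero uniformly in $L$.
\end{theorem}

Part (c) says that a nonzero plateau, the signature used in Ref.~\cite{Halimeh2022}, survives the thermodynamic limit at all temperatures. It therefore cannot mark a transition. The appropriate order parameter is the relaxed fraction
\begin{align}
\mathcal R(T)=\liminf_{L\to\infty}\big[1-\mathcal N(\infty)\big].
\end{align}
For $J{\geq}C_0\max\{U,h\}$, it is positive when $0{<}T{\leq}J/C_0$ and vanishes identically when $T{\geq}18(V_0{+}J)$. Hence $\mathcal R$ is not analytic in $T$, which rules out a crossover. In $1{+}1$D it vanishes at all $T{>}0$. The two phases also differ if $L{\to}\infty$ is taken first. The charge transferred per unit length of wall is proportional to $L[1{-}\mathcal N(t)]$. It stays bounded by Eq.~\eqref{eq:loc}, and grows at least linearly in $t$ by Eq.~\eqref{eq:deloc}.

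The localized phase follows the percolation picture of Refs.~\cite{Smith2018,Karpov2021}. As $T$ grows, the fraction of sites that satisfy Gauss's law tends to $1/2$, which is below the site-percolation threshold of the square lattice. Every cluster of such sites conserves its charge, so only a layer of finite width around the wall can relax.

The delocalized phase requires two further steps. The first is static. We split each rotor, in imaginary time, into many lighter ones, and use correlation inequalities \cite{Ginibre1970,MMP1978} to compare each piece with one factor of Jacobi's triple product. This bounds the stiffness of the full quantum LGT from below by that of a classical Villain model. The Fr\"ohlich--Spencer theorem \cite{FS1981,KP2017} then gives a transverse stiffness of at least $\Upsilon{\propto}J$.

The second step is dynamical. A transverse stiffness is the standard equilibrium criterion for superfluidity \cite{SWZ1993}, but the imbalance is a longitudinal quantity. Up to time $t$, however, the current response is confined to a light cone of radius $vt$ \cite{LR1972,NRSS2009}. It therefore cannot tell transverse from longitudinal wave vectors when $|\bk|vt$ is small. Making this quantitative, we show that every long-wavelength density mode relaxes by a finite amount within a time of order $1/(v|\bk|)$. Summing over the modes of the domain wall gives Eq.~\eqref{eq:deloc}.

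\textbf{\textit{Discussion and outlook.---}}We have proved that $T$-DFL can be a phase in $2{+}1$D, separated by a transition from a colder phase with ballistic charge transport. For $V_0{\lesssim}J$, our upper and lower bounds on the temperature at which localization is lost are both proportional to $J$. The result covers all plaquette couplings $K{\geq}0$ and holds even at $V_0{=}0$. It does not conflict with the argument against many-body mobility edges in Ref.~\cite{DeRoeck2016}, which relies on mobile conducting bubbles, because here the violations cannot move. A solvable translation-invariant chain with a mobility edge was constructed earlier in Ref.~\cite{Huang2015}.

The theorem has limits. It concerns rotor matter and the exact Zeno Hamiltonian~\eqref{eq:H}, and not the hard-core matter at finite LPG strength simulated in Ref.~\cite{Halimeh2022}. Our proof of part (b) needs both the rotors and the weak-bias limit. It shows that a finite fraction of the imbalance relaxes, but does not determine that fraction, and the constants are far from optimal. Finally, we have not characterized the window between the two bounds, which may contain a normal conducting phase.

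Rotor matter is native to superconducting circuits, and DFL has already been probed on such hardware \cite{Gyawali2024}. Our result suggests a direct experimental diagnostic: the charge transferred across a wall grows linearly in time in the cold phase and saturates in the hot one.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{--- Supplemental Material ---\\A Finite-Temperature Disorder-Free Localization Transition in $2{+}1$D}
\end{center}

\section{Gauge sectors and linear response}

In the eigenbasis of the $\hat n_j$ and $\hat\tau^x_e$, one has $(-1)^{m_j}=\prod_{e\ni j}\tau^x_e$ in every sector. Each sector $\br=(r_j)$ is thus a copy of one space $\mathcal H_+$, that of rotors $\hat m_j$ and link qubits obeying this Gauss law. Let $\hat H'$ be $\hat H_\mathrm{prep}$ at $\lambda=0$. In sector $\br$ it acts as $\hat H_\br(0)+4V_0\sum_jq_j$, where
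\begin{align}
\hat H_\br(\phi)=U\sum_j\hat m_j^2-J\sum_{e=(j,l)}r_jr_l\,\hat\tau^z_e\cos(\hat\theta_j-\hat\theta_l-\phi_e)-h\sum_e\hat\tau^x_e-K\sum_\square\prod_{e\in\square}\hat\tau^z_e.
\end{align}
We have included a static twist $\phi$ on the oriented links, and we define
\begin{align}
Z(\phi)=\sum_\br e^{-4\beta V_0\sum_jq_j}\Tr_{\mathcal H_+}e^{-\beta\hat H_\br(\phi)}.
\end{align}
Brackets $\langle\cdot\rangle$ refer to the Gibbs state of $\hat H'$. The difference $\hat H'-\hat H$ is a function of the LPGs. Charges and currents commute with the LPGs, so we may evolve them with $\hat H'$. Their Gibbs averages vanish by charge conjugation, $(m,\theta)\to(-m,-\theta)$.

Let $E_a$ be the eigenvalues of $\hat H'$ and $P_a$ their Gibbs weights. To an operator $\hat O$ we associate the positive measure
\begin{align}
\mu_O=\sum_{a,a'}|O_{aa'}|^2\,\frac{P_a-P_{a'}}{E_{a'}-E_a}\,\delta_{E_{a'}-E_a},
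\end{align}
where the quotient means $\beta P_a$ if $E_a=E_{a'}$. Its total mass $|\mu_O|$ is the static susceptibility of $\hat O$. Since $U>0$, the Gibbs operator is trace class and each $\hat m_j$ is relatively bounded with bound zero. Duhamel's expansion in $\lambda$ therefore applies, and gives
\begin{align}\label{eq:kubo}
1-\mathcal N(t)=\frac1{|\mu_A|}\int\Big(1-\frac{\sin\omega t}{\omega t}\Big)d\mu_A(\omega)\geq0.
\end{align}

\begin{lemma}\label{lem:gauss}
If $\hat O=\sum_jo_j\hat m_j$, with real coefficients $o_j$ that may depend on $\br$, then $|\mu_O|\leq\langle\sum_jo_j^2\rangle/(2U)$.
\end{lemma}
\begin{proof}
Fix $\br$, and write $U\hat m_j^2-\lambda o_j\hat m_j=U(\hat m_j-x_j)^2-\lambda^2o_j^2/(4U)$ with $x_j=\lambda o_j/(2U)$. By Poisson summation, the kernel of $e^{-\epsilon U(\hat m-x)^2}$ is proportional to $\sum_{w\in\mathbb Z}e^{-(\theta+2\pi w)^2/(4\epsilon U)}e^{ix(\theta+2\pi w)}$. Its modulus is at most its value at $x=0$. All other Trotter factors, and the projector onto $\mathcal H_+$, have nonnegative kernels in the $(\theta,\tau^z)$ basis. Adding $-\lambda\hat O$ thus multiplies the partition function of the sector by at most $\exp[\beta\lambda^2\sum_jo_j^2/(4U)]$. Compare the terms of order $\lambda^2$ and average over $\br$.
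\end{proof}

\section{Localization at high temperature}

We prove parts (a) and (c) in spatial dimension $d=1,2$. Changing one $r_j$ changes $\hat H_\br$ by at most $4J$ in norm. Hence, whatever the other entries of $\br$,
\begin{align}\label{eq:p}
\mathrm{Prob}\big(r_j=1\,\big|\,(r_l)_{l\neq j}\big)\leq p_+=\big[1+e^{-4\beta(V_0+J)}\big]^{-1}<1.
\end{align}

We first bound the plateau by Mazur's argument \cite{Mazur1969}. The operator $\hat Q=\sum_j\alpha_j\hat q_j\hat m_j$ is conserved. On a violating site, $m_j$ enters only through $Um_j^2$ and through its parity, so $m_j\to-m_j$ is a symmetry. This gives $\langle\hat Q\hat A\rangle=\langle\hat Q^2\rangle=L^d\langle\hat q_j\hat m_j^2\rangle$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:mazur}
|\mu_A|\geq\mu_A(\{0\})\geq\beta\frac{\langle\hat Q\hat A\rangle^2}{\langle\hat Q^2\rangle}\geq\beta L^d(1-p_+)\,\Sigma.
\end{align}
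Here $\Sigma>0$ is the smaller of the second moments of the normalized weight $e^{-\beta Um^2}$ on the even and on the odd integers. Equation~\eqref{eq:kubo} and Lemma~\ref{lem:gauss} now give $\mathcal N(\infty)=\mu_A(\{0\})/|\mu_A|\geq2\beta U(1-p_+)\Sigma$, which is part (c).

By Eq.~\eqref{eq:p}, the sites with $r_j=1$ are stochastically dominated by independent site percolation of density $p_+$. This is always subcritical for $d=1$. For $d=2$ and $T\geq18(V_0+J)$, we have $p_+\leq(1+e^{-2/9})^{-1}<0.556$, and the threshold of the square lattice is at least $0.556$ \cite{vdBE1996}. Below the threshold, the probability that the cluster of a site reaches distance $D$ decays exponentially in $D$ \cite{Menshikov1986,AB1987}.

Let $\mathcal X$ be the union of the clusters that meet both halves of the system. At most $4L^{d-1}$ sites lie at any given distance from the opposite half, so $\langle|\mathcal X|\rangle\leq CL^{d-1}$ with $C$ independent of $L$. The charge of each cluster and of each violating site is conserved. Therefore $\hat A$ differs from $\hat B=\sum_{j\in\mathcal X}\alpha_j\hat m_j$ by a conserved operator, and $\mu_A=\mu_B$ away from $\omega=0$. By Eq.~\eqref{eq:kubo} and Lemma~\ref{lem:gauss},
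\begin{align}
1-\mathcal N(t)\leq\frac{2|\mu_B|}{|\mu_A|}\leq\frac{\langle|\mathcal X|\rangle}{U|\mu_A|}.
\end{align}
Together with Eq.~\eqref{eq:mazur}, this proves part (a).

\section{Stiffness at low temperature}

From now on $d=2$. We call $\phi$ \emph{transverse} if it is divergence free and has zero mean in both lattice directions. We write $\|\phi\|^2=\sum_e\phi_e^2$.

\begin{proposition}
For all $\phi$, $Z(\phi)\leq Z(0)$. There are absolute constants $C_0,c_1>0$ such that, if $J\geq C_0\max\{U,h,T\}$, then for all $K,V_0\geq0$, all even $L\geq4$, and all transverse $\phi$,
\begin{align}\label{eq:stiff}
-\partial_\epsilon^2\ln Z(\epsilon\phi)\big|_{\epsilon=0}\geq\beta\,\Upsilon\|\phi\|^2,\qquad\Upsilon=c_1J.
\end{align}
\end{proposition}

We use the theorem of Fr\"ohlich and Spencer \cite{FS1981} in the form of Ref.~\cite{KP2017}, Theorem~1.1, with $\varepsilon=1$. It provides an absolute constant $b\in(0,1]$ with the following property. On any torus of even side, let $\eta$ be an integer-valued height function, pinned at one vertex, with weight $\exp[-b\sum_e(\nabla_e\eta)^2]$. Then for every real $f$ of zero sum,
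\begin{align}\label{eq:FS}
\mathbb E\,(\eta,f)^2\geq\frac1{4b}\big(f,(-\Delta)^{-1}f\big).
\end{align}
Comparison with this model by splitting edges and sites is used for classical systems in Ref.~\cite{AHPS2021}, and classical dilution is treated through Wells' inequality in Refs.~\cite{DG2025,DvEG2026}. We need a comparison that covers quantum rotors, the gauge field, and the violations at once.

\subsection{Two lemmas}

Consider finitely many angles $\theta$ and Ising spins $\sigma$, with a weight that is a product of factors labeled by $a$. Each factor depends on $\chi_a\cdot\theta-\phi_a$, where $\chi_a$ is an integer vector and $\phi_a$ a twist, and possibly on a product $\sigma_a$ of spins. We call a factor \emph{ferromagnetic} if it has the form $\exp[\mathcal K_a\sigma_a\cos(\chi_a\cdot\theta-\phi_a)]$ with $\mathcal K_a\geq0$. The \emph{twist ratio} is the partition function with twists divided by the one without. The first part of the next lemma is the inequality of Ginibre \cite{Ginibre1970} and of Messager, Miracle-Sol\'e, and Pfister \cite{MMP1978}. The second part uses their method.

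\begin{lemma}\label{lem:comp}
The twist ratio does not decrease under either of the following operations.

(i) In a product of ferromagnetic factors, each $\mathcal K_a$ is lowered to some $\mathcal K_a'\in[0,\mathcal K_a]$.

(ii) In a model without spins, each factor $w_a(\chi_a\cdot\theta-\phi_a)$ is replaced by $v_a(\chi_a\cdot\theta-\phi_a)$. Here $w_a$ and $v_a$ are even, positive, continuous functions such that $w_a(\xi-\xi')v_a(\xi+\xi')$ is a positive semidefinite kernel in $(\xi,\xi')$.
\end{lemma}
\begin{proof}
In both cases, call the old factors $w_a$ and the new ones $v_a$. Take two copies of the variables, the first untwisted and the second twisted. Let $X_a$ be $w_a$ in the first copy times $v_a$ in the second, and let $Y_a$ be the same with $w_a$ and $v_a$ exchanged. Then $Z_w(0)Z_v(\phi)-Z_v(0)Z_w(\phi)$ is the integral of $\prod_aX_a-\prod_aY_a$. This difference is a sum, with positive coefficients, of products $\prod_a(X_a\pm Y_a)$.

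Write the angles of the two copies as $\vartheta-\vartheta'$ and $\vartheta+\vartheta'$, and their spins as $\sigma$ and $\sigma\sigma'$. This substitution preserves the uniform measure. With $\xi=\chi_a\cdot\vartheta-\phi_a/2$ and $\xi'=\chi_a\cdot\vartheta'-\phi_a/2$, the arguments of factor $a$ become $\xi-\xi'$ and $\xi+\xi'$.

In case (i), let $c=\sigma_a\cos(\xi-\xi')$ and $c'=\sigma_a\sigma_a'\cos(\xi+\xi')$. Then $X_a\pm Y_a$ equals $2e^{(\mathcal K_a+\mathcal K_a')(c+c')/2}$ times the $\cosh$ or $\sinh$ of $(\mathcal K_a-\mathcal K_a')(c-c')/2$. For fixed $\sigma'$, each of $c\pm c'$ is $2\sigma_a\cos\xi\cos\xi'$ or $2\sigma_a\sin\xi\sin\xi'$. Expanding in power series gives a positive combination of terms $F(\vartheta)F(\vartheta')$, with $F$ real, each multiplied by a product of the spins $\sigma$. Every such term has a nonnegative integral.

In case (ii), $Y_a(\xi,\xi')=X_a(\xi,-\xi')$ and $X_a(-\xi,-\xi')=X_a(\xi,\xi')$. Thus $X_a\pm Y_a$ is twice the restriction of the kernel $X_a$ to even or odd functions, and is positive semidefinite. So is a pointwise product of such kernels, and its integral is nonnegative.
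\end{proof}

Part (i) allows us to \emph{split} a variable. We replace it by several copies tied together by an infinite ferromagnetic coupling, share its factors among the copies, and then remove the tie. Splitting does not decrease the twist ratio.

The second lemma is a discrete Li--Yau inequality; see Ref.~\cite{DKZ2017} for such inequalities without a potential. In the rest of this section, $t$ is imaginary time.

\begin{lemma}\label{lem:LY}
Let $u\geq0$, and let $\dot f_n=-un^2f_n+\frac J2(f_{n-1}+f_{n+1})$ on $\mathbb Z$, with $f_n(0)=\delta_{n,0}$. Then for all $n$ and $t>0$,
\begin{align}
y_n:=-\ln\frac{f_{n-1}f_{n+1}}{f_n^2}\leq2ut+Y(t),\qquad Y(t)=2\ln\Big(1+\frac2{Jt}\Big).
\end{align}
\end{lemma}
\begin{proof}
It suffices to treat $f_n(0)=e^{-n^2/\epsilon}$ and let $\epsilon\to0$. By the Cauchy--Schwarz inequality, the positive sequences with a given upper bound on $\sup_ny_n$ form a shift-invariant convex cone. Hopping therefore does not raise $\sup_ny_n$, while a factor $e^{-utn^2}$ raises it by $2ut$. Trotter's formula gives the preliminary bound $y_n\leq2/\epsilon+2ut$. Direct differentiation gives
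\begin{align}
\dot y_n=2u-\frac J2\sum_\pm\frac{f_{n\pm1}}{f_n}\big(e^{-y_{n\pm1}}+e^{y_n}-2\big).
\end{align}
Fix $t_1>0$ and $0<\varsigma<(1-e^{-Y(t_1)/2})^2$. Suppose that $y_n$ reaches $2ut+Y(t)+\varsigma|n|$ for some $n$ and some $t\leq t_1$. This barrier diverges as $t\to0$ and as $|n|\to\infty$, so by the preliminary bound there is a first such time. At that time $y_n\geq Y(t)$, $y_{n\pm1}\leq y_n+\varsigma$, and $\dot y_n\geq2u+\dot Y$.

Set $z=e^{-y_n/2}$, so that $\varsigma<(1-z)^2$. Both brackets are at least $(z^{-1}-z)^2-\varsigma>0$, and their prefactors $f_{n\pm1}/f_n$ add up to at least $2z$. Since $z(z^{-1}-z)^2=4\sinh^2(y_n/4)+(1-z)^2(2+z)$, we find
\begin{align}
\dot y_n<2u-4J\sinh^2(y_n/4)\leq2u-4J\sinh^2(Y/4)=2u+\dot Y.
\end{align}
This is a contradiction. Letting $\varsigma\to0$ proves the lemma.
\end{proof}

\subsection{Proof of the Proposition}

\textit{Step 1: Ferromagnetic representation.} Apply Trotter's formula to $Z(\phi)$ in the $(\theta,\tau^z)$ basis, and write $r_j=(1+\sigma_j)/2$. The hopping, plaquette, and $V_0$ terms give ferromagnetic factors. So does $e^{\epsilon h\hat\tau^x}$, which is a temporal Ising coupling (infinite if $h=0$). The kernel of $e^{-\epsilon U\hat m^2}$ is the uniform limit, as $n\to\infty$, of a normalized chain of $n$ factors $\exp[\frac n{2\epsilon U}\cos(\theta-\theta')]$; see, e.g., Appendix~A of Ref.~\cite{AHPS2021}. The projector onto $\mathcal H_+$ is an average over gauge transformations. It adds one Ising spin per site, which multiplies the last temporal couplings of that site and of its links.

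Lemma~\ref{lem:comp}(i) thus applies to every finite approximation, and its conclusion survives the limits. Lowering all couplings to zero gives $Z(\phi)\leq Z(0)$.

\textit{Step 2: Slabs.} Fix a duration $\delta\leq\beta$, to be chosen in Step~4. Lower $K$ and $V_0$ to zero. Remove the temporal couplings that carry the projector. Cut the remaining time interval into $M=\lfloor\beta/\delta\rfloor\geq\beta/(2\delta)$ slabs of duration $\delta$, and set $J=0$ in what is left over. Split each $r_j$ among the slabs. The slabs are now independent, with free temporal boundaries, and
\begin{align}\label{eq:slab}
Z(\phi)/Z(0)\leq R_\mathrm{slab}(\phi)^M,
\end{align}
where $R_\mathrm{slab}$ is the twist ratio of one slab.

\textit{Step 3: Reduction to classical link weights.} Fix an integer $N$. Within the slab $[0,\delta]$, let $t_k=\delta/k^2$ and $I_k=[t_{k+1},t_k]$ for $1\leq k\leq N$. Note that $|I_k|\geq\delta/(2k^3)$. We make the following changes, each allowed by Lemma~\ref{lem:comp}(i).
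\begin{enumerate}
\item Split the rotor on site $j$, at all times $t>0$, into copies $(j,e,k)$ with $e\ni j$ and $k\leq N$. The copies share only the initial angle $\theta_j$. Give copy $(j,e,k)$ the charging energy $8k^2U$. This is possible because temporal couplings are proportional to $1/U$, and $4\sum_k1/(8k^2)<1$.
\item Assign the hopping on $e=(j,l)$ during $I_k$ to the copies $(j,e,k)$ and $(l,e,k)$. Drop the hopping outside these windows.
\item Split the link spin at the times $t_k$, and split $r_j$ into one copy for each pair $(e,k)$.
\item Choose two seams, one around each cycle of the torus. Shift $\theta_j-\theta_l$ by an angle $\omega_1$ or $\omega_2$ on the links that cross them. These angles are initially pinned to zero by infinite couplings; remove the pinning.
\end{enumerate}
Now integrate out everything except the initial angles and $\omega_{1,2}$. Each link is left with a weight $\prod_{k\leq N}w_k(\psi_e)$, where $\psi_e=2(\theta_j-\theta_l-\phi_e-\omega_e)$ and $\omega_e$ is the seam angle, or zero away from the seams.

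To compute $w_k$, note that the relative angle of the two copies is a rotor with charging energy $u_k=16k^2U$. Its charge $n$ vanishes at the free end $t_k$. The free ends of the link spin are the state $\tau^x=+1$, and each hop changes $n$ by one and flips $\tau^x$. Hence $\tau^x=(-1)^n$ throughout the window, and only even $n$ survive at $t_{k+1}$. This is why $w_k$ depends on the doubled angle. Let $f^h_n$ be the solution at time $|I_k|$ of the equation in Lemma~\ref{lem:LY}, with $u=u_k$ and an additional potential $2h$ on odd $n$. Up to a constant factor,
\begin{align}\label{eq:g}
w_k(\psi)=\sum_{m\in\mathbb Z}g_me^{im\psi},\qquad g_m=e^{-u_kt_{k+1}(2m)^2}f^h_{2m}+3\delta_{m,0}.
\end{align}
The last term comes from the three configurations with $r_jr_l=0$.

\textit{Step 4: Regularity of the weights.} Let $\gamma_k=\inf_m\sqrt{g_{m-1}g_{m+1}}/g_m$ and $x=J|I_k|$. We claim that
\begin{align}\label{eq:gamma}
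-\ln\gamma_k\leq4u_kt_k+4\ln(1+2/x)+2h|I_k|+\ln(1+3/f^h_0).
\end{align}
By Lemma~\ref{lem:LY}, the sequence $e^{-u_kt_{k+1}n^2}f_n(|I_k|)$ has $y_n\leq2u_kt_k+2\ln(1+2/x)$. Its second difference in steps of two is $y_{n-1}+2y_n+y_{n+1}$, which accounts for the first two terms. The Feynman--Kac formula gives $e^{-2h|I_k|}\leq f^h_n/f_n\leq1$, which accounts for the third. The last term is the effect of $3\delta_{m,0}$.

Let $\Lambda=\ln\cosh b<1/2$, with $b$ from Eq.~\eqref{eq:FS}, and choose
\begin{align}
\delta=C_1/J,\qquad C_1=10(30/\Lambda)^3,\qquad C_0\geq132\,C_1/\Lambda.
\end{align}
The hypothesis $J\geq C_0\max\{U,h,T\}$ then gives $\delta\leq\beta$ and $(64U+2h)\delta\leq\Lambda/2$. We have $u_kt_k=16U\delta$. Keeping only the paths with zero or two hops,
\begin{align}
f^h_0\geq1+\tfrac14x^2e^{-(u_k+2h)|I_k|}\geq1+\tfrac18x^2\geq x/\sqrt2.
\end{align}
Insert this and $x\geq C_1/(2k^3)$ into Eq.~\eqref{eq:gamma}, and use $\ln(1+z^3)\leq3z$ for $z\geq0$:
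\begin{align}
-\ln\gamma_k\leq\frac\Lambda2+5\ln\Big(1+\frac{10k^3}{C_1}\Big)\leq\frac\Lambda2+15k\Big(\frac{10}{C_1}\Big)^{1/3}\leq k\Lambda.
\end{align}
Since $\cosh[(2k-1)b]\geq\cosh^kb$, we conclude that $\gamma_k\geq\varrho_k:=1/\cosh[(2k-1)b]$ for every $k$.

\textit{Step 5: Comparison with the Villain model.} Let $v_k(\psi)=1+\varrho_k\cos\psi$. In the Fourier basis, the kernel $w_k(\xi-\xi')v_k(\xi+\xi')$ has diagonal entries $g_m$, and entries $\varrho_kg_m/2$ between $m-1$ and $m+1$. It is the sum over $m$ of the blocks
\begin{align}
\frac12\begin{pmatrix}g_{m-1}&\varrho_kg_m\\\varrho_kg_m&g_{m+1}\end{pmatrix}
\end{align}
acting on the indices $m\pm1$. These are positive semidefinite because $\varrho_k\leq\gamma_k$. By Lemma~\ref{lem:comp}(ii), we may replace every $w_k$ by $v_k$. Now let $N\to\infty$. Jacobi's triple product gives, with uniform convergence,
\begin{align}
\prod_{k\geq1}\Big(1+\frac{\cos\psi}{\cosh[(2k-1)b]}\Big)\propto\sum_{m\in\mathbb Z}e^{-bm^2}e^{im\psi}.
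\end{align}
Integrating over the $\theta_j$ makes the integers $m_e$ divergence free, and integrating over $\omega_{1,2}$ removes their winding. They are therefore the gradients of an integer height function $\eta$ on the dual torus, with the weight in Eq.~\eqref{eq:FS}. Equation~\eqref{eq:slab} becomes
\begin{align}
Z(\epsilon\phi)/Z(0)\leq\Big[\mathbb E\cos\big(2\epsilon\,(\eta,\operatorname{curl}\phi)\big)\Big]^M.
\end{align}
For transverse $\phi$, $(\operatorname{curl}\phi,(-\Delta)^{-1}\operatorname{curl}\phi)=\|\phi\|^2$. Comparing the terms of order $\epsilon^2$ and using Eq.~\eqref{eq:FS} gives $-\partial_\epsilon^2\ln Z(\epsilon\phi)|_0\geq M\|\phi\|^2/b$. Since $M\geq\beta J/(2C_1)$, this is Eq.~\eqref{eq:stiff} with $c_1=1/(2bC_1)$.\hfill$\square$

\section{From stiffness to relaxation}

We now prove part (b). Time is real again, and $C$ denotes absolute constants. For the link $e$ from $j$ to its right neighbor $l$, define the current $\hat{\mathcal J}_j=J\hat r_j\hat r_l\hat\tau^z_e\sin(\hat\theta_j-\hat\theta_l)$ and the kinetic energy $\kappa=J\langle\hat r_j\hat r_l\hat\tau^z_e\cos(\hat\theta_j-\hat\theta_l)\rangle\leq J$. Let $\hat{\mathcal J}_\bk=L^{-1}\sum_je^{-i\bk\cdot j}\hat{\mathcal J}_j$, define $\hat m_\bk$ in the same way, and write $\nu_\bk=\mu_{\mathcal J_\bk}$.

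Adding the contributions of the twists $\cos(\bk\cdot j)$ and $\sin(\bk\cdot j)$ on horizontal links, second-order perturbation theory gives $-\sum\partial_\epsilon^2\ln Z(\epsilon\phi)|_0=\beta L^2(\kappa-|\nu_\bk|)$. For $\bk=(k_1,0)\neq0$, both twists are gradients and leave $Z$ unchanged. For $\bp=(0,2\pi/L)$, both are transverse. With the Proposition, we obtain
\begin{align}\label{eq:sum}
|\nu_\bk|\leq\kappa\ \text{ for all }\bk,\qquad|\nu_{(k_1,0)}|=\kappa\ \text{ for }k_1\neq0,\qquad|\nu_\bp|\leq\kappa-\Upsilon.
\end{align}
In particular, the function $\mathcal E_\bk(t)=\int(1-\cos\omega t)\,d\nu_\bk(\omega)$ lies in $[0,2J]$ for all $\bk$ and $t$.

We use the Lieb--Robinson bound for bounded interactions and arbitrary on-site terms, Theorem~2.1 of Ref.~\cite{NRSS2009}. Applied to $\hat H_\br$, it gives, uniformly in $\br$ and $L$,
\begin{align}\label{eq:LR}
\big\|[\hat{\mathcal J}_j(t),\hat{\mathcal J}_0]\big\|\leq CJ^2e^{vt-|j|},
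\end{align}
where $|j|$ is the maximum-norm distance on the torus and $v=C_2(J+K)$, with an absolute constant $C_2\geq1$.

\begin{lemma}\label{lem:bern}
Let $\ell\geq1+2vt$ and $0<\ell|\bk|\leq1$. Then $|\mathcal E_\bk(t)-\mathcal E_0(t)|\leq CJ\ell^2|\bk|^2$.
\end{lemma}
\begin{proof}
By the Kubo formula and translation invariance, $\mathcal E_\bk(t)=\sum_j\cos(\bk\cdot j)\,\mathcal G_j$ for every $\bk$, where $\mathcal G_j=\int_0^tds\,i\langle[\hat{\mathcal J}_j(s),\hat{\mathcal J}_0]\rangle$. Equation~\eqref{eq:LR} gives $|\mathcal G_j|\leq CJe^{vt-|j|}$.

Fix a smooth even cutoff $\zeta:\mathbb R^2\to[0,1]$ that equals $1$ on $[-1,1]^2$ and is supported in $(-2,2)^2$. Put $\Gamma(y)=[\cos(\ell\bk\cdot y)-1]\zeta(y)$. Since $\ell\leq L/(2\pi)$, the support of $\Gamma(\cdot/\ell)$ fits in the torus. We have
\begin{align}
\mathcal E_\bk-\mathcal E_0=\sum_j\Gamma(j/\ell)\,\mathcal G_j+\sum_j[\cos(\bk\cdot j)-1][1-\zeta(j/\ell)]\,\mathcal G_j.
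\end{align}
The second sum involves only $|j|>\ell\geq2vt$, and is at most $CJ|\bk|^2\sum_j|j|^2e^{-|j|/2}\leq CJ|\bk|^2$ in modulus.

For the first sum, we use the argument behind Bernstein's inequality. The derivatives of $\Gamma$ up to order three are bounded by $C\ell^2|\bk|^2$. Its Fourier transform is thus real, even, and bounded by $|\tilde\Gamma(\xi)|\leq C\ell^2|\bk|^2(1+|\xi|)^{-3}$. Expanding $\Gamma(j/\ell)$ in a Fourier series of period $L$,
\begin{align}
\sum_j\Gamma(j/\ell)\,\mathcal G_j=\frac{\ell^2}{L^2}\sum_{\bk'\in\frac{2\pi}L\mathbb Z^2}\tilde\Gamma(\ell\bk')\,\mathcal E_{\bk'}.
\end{align}
This is a Riemann sum of mesh $2\pi\ell/L\leq1$, and $|\mathcal E_{\bk'}|\leq2J$. Its modulus is at most $CJ\ell^2|\bk|^2$.
\end{proof}

Let $\bk=(k_1,0)\neq0$ with $|k_1|\leq\pi$, and set $\bar k=2\sin(k_1/2)$. The continuity equation $\partial_t\hat m_\bk=-(1-e^{-ik_1})\hat{\mathcal J}_\bk$ implies $\omega^2\mu_{m_\bk}=\bar k^2\nu_\bk$. Using $(1-\cos\omega t)/\omega^2=\int_0^t(t-s)\cos\omega s\,ds$ and the second relation in Eq.~\eqref{eq:sum},
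\begin{align}\label{eq:long}
S_\bk(t):=\int(1-\cos\omega t)\,d\mu_{m_\bk}=\bar k^2\int_0^t(t-s)\big[\kappa-\mathcal E_\bk(s)\big]ds.
\end{align}
For the transverse wave vector, the third relation in Eq.~\eqref{eq:sum} gives
\begin{align}\label{eq:trans}
\int_0^t(t-s)\big[\kappa-\mathcal E_\bp(s)\big]ds=\big(\kappa-|\nu_\bp|\big)\frac{t^2}2+\int\frac{1-\cos\omega t}{\omega^2}\,d\nu_\bp\geq\frac{\Upsilon t^2}2.
\end{align}
Set $\ell=1+2vt$, and note that $|\bp|\leq|\bk|$. By Lemma~\ref{lem:bern} and $\Upsilon=c_1J$, there is an absolute constant $c_2\in(0,1]$ such that $\ell|\bk|\leq c_2$ implies $|\mathcal E_\bk(s)-\mathcal E_\bp(s)|\leq\Upsilon/2$ for all $s\leq t$. Equations~\eqref{eq:long} and \eqref{eq:trans} then yield
\begin{align}\label{eq:mode}
S_\bk(t)\geq\tfrac14\Upsilon\bar k^2t^2\qquad\text{whenever}\quad\ell|\bk|\leq c_2.
\end{align}

The imbalance $\hat A$ is a sum of the modes $\hat m_\bk$ with $k_1=2\pi n/L$ and $n$ odd, with coefficients of modulus $4/|\bar k|$. Different modes do not mix in $\mu_A$, by translation invariance, and every $S_\bk$ is nonnegative. If $X=c_2L/(2\pi\ell)\geq1$, at least $2X/3$ odd integers satisfy $|n|\leq X$. For $1\leq vt\leq c_2L/(6\pi)$ we have $\ell\leq3vt$ and $X\geq1$, so Eq.~\eqref{eq:mode} gives
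\begin{align}\label{eq:SA}
\int(1-\cos\omega t)\,d\mu_A\geq4\Upsilon t^2\cdot\frac{2X}3\geq\frac{4c_2}{9\pi}\,\frac{\Upsilon Lt}v.
\end{align}

Finally, enlarge $C_0$ so that $C_0\geq6\pi/c_2$. Let $L\geq C_0$ and $t\geq1/J\geq1/v$, and put $t'=\min\{t,c_2L/(6\pi v)\}$. For every $\omega$,
\begin{align}
1-\frac{\sin\omega t}{\omega t}\geq\frac17\min\{1,\omega^2t^2\}\geq\frac1{14}(1-\cos\omega t').
\end{align}
Insert this into Eq.~\eqref{eq:kubo}, apply Eq.~\eqref{eq:SA} at time $t'$, and use $|\mu_A|\leq L^2/(2U)$ from Lemma~\ref{lem:gauss}. The result is
\begin{align}
1-\mathcal N(t)\geq\frac{4c_2}{63\pi}\,\frac{U\Upsilon}{v^2}\,\min\Big\{\frac{vt}L,\frac{c_2}{6\pi}\Big\}.
\end{align}
With $\Upsilon=c_1J$ and $v=C_2(J+K)$, this is Eq.~\eqref{eq:deloc}, and the Theorem is proved.\hfill$\square$

\end{document}
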